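\documentclass[12pt,reqno,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\EE{{\mathbb{E}}}
\def\TT{{\widetilde{T}}}
\def\kk{{\mathbf{k}}}
\allowdisplaybreaks

\begin{document}

\title{Multiple $L$-values of level four, Entringer numbers, and a short proof of the Kaneko--Tsumura relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kaneko and Tsumura's relation among multiple $L$-values of conductor four whose coefficients are the Entringer numbers.
The proof starts from the defining series and the defining recursion, and uses only calculus in one real variable.
It extends at once to triangles with other boundary values.
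\end{abstract}

\section{Introduction}\label{sec:intro}

This note returns to the work \cite{KT} of Kaneko and Tsumura on the multiple $L$-values of level four
\begin{equation}\label{def}
\TT(k_1,\ldots,k_r)=2^r\sum_{\substack{0<m_1<\cdots<m_r\\ m_j\equiv j\bmod 2}}
\frac{(-1)^{(m_r-r)/2}}{m_1^{k_1}\cdots m_r^{k_r}}.
\end{equation}
Their main finding \cite[Theorem~2.9]{KT} concerns the $n$ indices made of a single $2$ and $n-1$ ones.
When the corresponding values are added with the Entringer numbers as weights, the result is a value of depth one:
a multiple of $\zeta(n+1)$ for even $n$, and of $L(n+1,\chi_4)$ for odd $n$.

Two proofs are known to us. Both begin by splitting an iterated integral from $0$ to $1$ at the point $\sqrt{-1}$.
This gives an identity in which values of all lower weights occur, and most of the work lies in removing them.
Kaneko and Tsumura do so by induction, using the shuffle product and a double binomial identity \cite[Lemma~2.11]{KT}, which they derive from the generating function of the Entringer numbers.
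Umezawa \cite{U2} replaces the induction by a computation with generating series, applies the shuffle product, and recognizes the coefficients through explicit formulas for the Entringer numbers, one for each parity.
His method also gives relations for values of higher depth, which we do not treat.

In the proof given here, values of lower weight never appear.
The weighted sum is the integral of $P_n(x)/\sin x$ over $[0,\pi/2]$ for a polynomial $P_n$, and the recursion of the Entringer numbers says precisely that $P_n'(x)=P_{n-1}(\pi/2-x)$.
Integration by parts then shows that the integrals of $P_n(x)$ against $2\sin x,\ 2\sin 3x,\ 2\sin 5x,\ldots$ are the successive terms of the required series of depth one, and it remains to add them up.
We need no path composition, no shuffle product, and no property of the Entringer numbers beyond their recursion. Both parities are handled by the same computation.

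Section~\ref{sec:main} contains the complete proof, followed by an account of the earlier work from which its ingredients come.
In Section~\ref{sec:general} we record what the same computation gives when the boundary values of the recursion are changed.

\section{The relation of Kaneko and Tsumura}\label{sec:main}

\subsection{Definition and an integral expression}\label{subsec:def}

In \eqref{def}, the $k_j$ are arbitrary positive integers, and the terms are added in increasing order of $m_r$.
The series converges also for $k_r=1$. Indeed, it is an alternating series $\sum\pm h(m)/m^{k_r}$ over $m=m_r\equiv r\bmod 2$, and the inner sum $h(m)$ satisfies $h(m)=O(\log^r m)$ and $h(m+2)-h(m)=O(m^{-1}\log^r m)$. So the terms tend to $0$, and two consecutive terms add up to $O(m^{-2}\log^r m)$.

Let $\chi_4(m)=\sin(m\pi/2)$ be the Dirichlet character of conductor $4$. The values of depth one that we need are
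\begin{equation}\label{depth1}
\TT(k)=2\sum_{\substack{m>0\\ m:\,\mathrm{odd}}}\frac{\chi_4(m)}{m^k}
\quad\text{and}\quad
T(k)=2\sum_{\substack{m>0\\ m:\,\mathrm{odd}}}\frac{1}{m^k}\qquad(k\ge2).
\end{equation}
For $1\le j\le n$, we abbreviate
\[ \kk_{n,j}=(\underbrace{1,\ldots,1}_{j-1},2,\underbrace{1,\ldots,1}_{n-j}). \]
The value at this index is a single integral.

\begin{prop}\label{prop:int}
For $1\le j\le n$, we have
\begin{equation}\label{int}
\TT(\kk_{n,j})=\int_0^{\pi/2}\frac{x^j}{j!}\,\frac{(\pi/2-x)^{n-j}}{(n-j)!}\,\frac{dx}{\sin x}.
\end{equation}
\end{prop}

\begin{proof}
Put $t=\tan(x/2)$, and let $F(k_1,\ldots,k_r;x)$ be the series \eqref{def} with each term multiplied by $t^{m_r}$.
It vanishes at $x=0$, and by Abel's theorem it tends to $\TT(k_1,\ldots,k_r)$ as $x$ increases to $\pi/2$.
Set $F(\emptyset;x)=1$. Since $dt/dx=t/\sin x=(1+t^2)/2$, termwise differentiation on $0<x<\pi/2$ gives
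\[
\frac{d}{dx}F(k_1,\ldots,k_r;x)=
\begin{cases}
F(k_1,\ldots,k_{r-1},k_r-1;x)/\sin x & (k_r\ge2),\\
F(k_1,\ldots,k_{r-1};x) & (k_r=1).
\end{cases}
\]
In the second case we have summed the geometric series (with $m_0=0$)
\[
\sum_{m_r=m_{r-1}+1,\,m_{r-1}+3,\,\ldots}(-1)^{(m_r-r)/2}\,t^{m_r-1}
=\frac{(-1)^{(m_{r-1}-r+1)/2}\,t^{m_{r-1}}}{1+t^2}.
\]
Hence $F(1,\ldots,1;x)=x^j/j!$ when there are $j$ ones, and $F(\kk_{n,j};x)$ is obtained from the bounded function $x^j/(j!\sin x)$ by integrating $n-j+1$ times from $0$.
Cauchy's formula for repeated integrals now gives \eqref{int}.
\end{proof}

\subsection{The relation and its proof}\label{subsec:proof}

The Entringer numbers $\EE(n,j)$ $(0\le j\le n)$ are determined by $\EE(0,0)=1$, $\EE(n,0)=0$ for $n\ge1$, and
\begin{equation}\label{rec}
\EE(n,j)-\EE(n,j-1)=\EE(n-1,n-j)\qquad(1\le j\le n).
\end{equation}
They enumerate alternating permutations according to the first entry (see Entringer \cite{Ent} and Stanley \cite{Sta}). The first rows are shown in Table~\ref{tab}.

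\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$n\ \backslash\ j$ & $0$ & $1$ & $2$ & $3$ & $4$ & $5$\\ \hline
$0$ & $1$ & & & & & \\ \hline
$1$ & $0$ & $1$ & & & & \\ \hline
$2$ & $0$ & $1$ & $1$ & & & \\ \hline
$3$ & $0$ & $1$ & $2$ & $2$ & & \\ \hline
$4$ & $0$ & $2$ & $4$ & $5$ & $5$ & \\ \hline
$5$ & $0$ & $5$ & $10$ & $14$ & $16$ & $16$\\ \hline
\end{tabular}
\caption{$\EE(n,j)$ for $0\le j\le n\le5$}\label{tab}
\end{table}

\begin{theorem}[Kaneko--Tsumura {\cite[Theorem~2.9]{KT}}]\label{main}
For every integer $n\ge1$,
\begin{equation}\label{rel}
\sum_{j=1}^n\EE(n,j)\,\TT(\kk_{n,j})=
\begin{cases}
\TT(n+1) & (n:\,\mathrm{odd}),\\
T(n+1) & (n:\,\mathrm{even}).
\end{cases}
\end{equation}
\end{theorem}

\begin{example}
The rows $n=2$ and $n=3$ of the table give
\begin{align*}
\TT(2,1)+\TT(1,2)&=T(3)=\tfrac74\,\zeta(3),\\
\TT(2,1,1)+2\TT(1,2,1)+2\TT(1,1,2)&=\TT(4)=2L(4,\chi_4).
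\end{align*}
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $y=\pi/2-x$, and for $n\ge0$ define the polynomial
\begin{equation}\label{P}
P_n(x)=\sum_{j=0}^n\EE(n,j)\,\frac{x^j}{j!}\,\frac{y^{n-j}}{(n-j)!}.
\end{equation}
Let $n\ge1$. As $\EE(n,0)=0$, we have $P_n(0)=0$, so $P_n(x)/\sin x$ extends continuously to $[0,\pi/2]$.
By Proposition~\ref{prop:int}, its integral over this interval is the left-hand side of \eqref{rel}.
To evaluate the integral we use the following lemma, proved below.

\begin{lemma}\label{lem}
For $n\ge0$ and odd $m\ge1$,
\[ \int_0^{\pi/2}P_n(x)\sin mx\,dx=\frac{\chi_4(m)^n}{m^{n+1}}. \]
\end{lemma}

Adding the identities $2\sin x\sin mx=\cos(m-1)x-\cos(m+1)x$ for $m=1,3,\ldots,2N-1$, we find
\[ 2\sum_{\substack{0<m<2N\\ m:\,\mathrm{odd}}}\sin mx=\frac{1-\cos 2Nx}{\sin x}. \]
Multiply this by $P_n(x)$ and integrate. By the lemma,
\begin{equation}\label{partial}
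2\sum_{\substack{0<m<2N\\ m:\,\mathrm{odd}}}\frac{\chi_4(m)^n}{m^{n+1}}
=\int_0^{\pi/2}\frac{P_n(x)}{\sin x}\,dx-\int_0^{\pi/2}\frac{P_n(x)}{\sin x}\cos 2Nx\,dx.
\end{equation}
Let $N\to\infty$. The last integral tends to $0$ by the Riemann--Lebesgue lemma.
By \eqref{depth1}, the sum on the left tends to $\TT(n+1)$ for odd $n$ and to $T(n+1)$ for even $n$. This is \eqref{rel}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem}]
Call the integral $I_n$. Since $P_0=1$ and $\cos(m\pi/2)=0$, we have $I_0=1/m$.
For $n\ge1$, differentiating \eqref{P} and applying \eqref{rec}, we get
\begin{align*}
P_n'(x)&=\sum_{j=1}^n\bigl(\EE(n,j)-\EE(n,j-1)\bigr)\frac{x^{j-1}}{(j-1)!}\,\frac{y^{n-j}}{(n-j)!}\\
&=\sum_{j=1}^n\EE(n-1,n-j)\,\frac{y^{n-j}}{(n-j)!}\,\frac{x^{j-1}}{(j-1)!}=P_{n-1}(y).
\end{align*}
Now integrate by parts. The boundary terms vanish because $P_n(0)=0$ and $\cos(m\pi/2)=0$.
Since $\cos mx=\cos(m\pi/2-my)=\chi_4(m)\sin my$, we obtain
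\begin{align*}
I_n&=\frac1m\int_0^{\pi/2}P_n'(x)\cos mx\,dx\\
&=\frac{\chi_4(m)}{m}\int_0^{\pi/2}P_{n-1}(y)\sin my\,dy=\frac{\chi_4(m)}{m}\,I_{n-1}.
\end{align*}
The lemma follows, and with it Theorem~\ref{main}.
\end{proof}

\begin{remark}
The individual devices used above are known. What we add is the observation that the left-hand side of \eqref{rel} is the integral of $P_n(x)/\sin x$, so that they can be applied to it directly through \eqref{rec}.

i) Proposition~\ref{prop:int} is a special case of the iterated integral expression \cite[Proposition~2.1]{KT}, written in the variable $x$.
The substitution $t=\tan(x/2)$ was applied to these values by Umezawa \cite{U1}.

ii) The last step in the proof of Lemma~\ref{lem} is due in substance to Elkies \cite[\S3]{Elk}.
He showed that the operator $f\mapsto\int_0^{\pi/2-x}f(u)\,du$ on $L^2(0,\pi/2)$ is self-adjoint, with eigenfunctions $\cos mx$ ($m$ odd) and eigenvalues $\chi_4(m)/m$.
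From this he obtained the link between alternating permutations and the values of the parity opposite to that in \eqref{rel}, which are rational multiples of powers of $\pi$.
The polynomial $P_n(\pi/2-x)$ is the image of the constant $1$ under the $n$th power of his operator.
Up to scaling and reflection, these polynomials are familiar in the study of alternating sequences (see for instance Luck \cite[\S6.1]{Luck}), and \eqref{P} is a homogeneous part of the usual two-variable generating function of the Entringer numbers \cite[\S2]{Sta}.

iii) Evaluating zeta and beta values by integration by parts and a telescoping trigonometric sum is a known method. Ciaurri, Navas, Ruiz and Varona \cite{CNRV1,CNRV2} carry it out for the Bernoulli and Euler polynomials, and obtain integral formulas for $\zeta(2k+1)$ and $L(2k,\chi_4)$ as well.
In terms of the Euler polynomials one has $P_{2k}(x)=(-1)^k\pi^{2k}E_{2k}(x/\pi)/(2k)!$, so for even $n$ the limit of \eqref{partial} is the integral representation of $\zeta(n+1)$ found by Cvijovi\'c and Klinowski \cite{CK}.
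Silagadze \cite{Sil} rederived that representation from Elkies' operator, and a log-tangent form of it appears in \cite{U1}.
None of these results is assumed in our proof.
\end{remark}

\section{Triangles with other boundary values}\label{sec:general}

Given a sequence $a=(a_0,a_1,\ldots)$ of real numbers, define $\EE_a(n,j)$ by $\EE_a(n,0)=a_n$ and the recursion \eqref{rec}.
This is the `boustrophedon' triangle of Millar, Sloane and Young \cite{MSY}, and the Entringer numbers correspond to $a=(1,0,0,\ldots)$.
Let $R_n$ denote the right-hand side of \eqref{rel}.

\begin{prop}\label{general}
For every integer $n\ge1$,
\[
\sum_{j=1}^n\bigl(\EE_a(n,j)-a_n\bigr)\,\TT(\kk_{n,j})
=\sum_{l=0}^{n-1}\frac{a_l}{l!}\left(\frac{\pi}{2}\right)^l R_{n-l}.
\]
\end{prop}

\begin{proof}
By \eqref{rec}, the differences $\EE_a(n,j)-a_n$ do not depend on $a_n$, so we may assume $a_n=0$.
Define $P_l$ and $I_l$ as before, with $\EE_a$ in place of $\EE$.
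We still have $P_l'(x)=P_{l-1}(y)$, but now $P_l(0)=a_l(\pi/2)^l/l!$.
Thus $I_0=a_0/m$, and the integration by parts gives $I_l=\bigl(P_l(0)+\chi_4(m)I_{l-1}\bigr)/m$ for $l\ge1$. Hence
\[ I_n=\sum_{l=0}^{n-1}\frac{a_l}{l!}\left(\frac{\pi}{2}\right)^l\frac{\chi_4(m)^{n-l}}{m^{n-l+1}}. \]
Since $P_n(0)=0$, we can sum over odd $m$ exactly as in \eqref{partial}.
\end{proof}

\begin{example}
For $a=(0,1,0,0,\ldots)$, the rows $n=2$ and $n=3$ of the triangle are $(0,1,2)$ and $(0,2,3,3)$, and we get
\begin{align*}
\TT(2,1)+2\TT(1,2)&=\frac{\pi}{2}\,\TT(2),\\
2\TT(2,1,1)+3\TT(1,2,1)+3\TT(1,1,2)&=\frac{\pi}{2}\,T(3).
\end{align*}
These agree with the shuffle products of $\TT(1)=\pi/2$ with the cases $n=1$ and $n=2$ of \eqref{rel}.
\end{example}

\end{document}
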